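# Arbitrary Partial Communication Has No Finitary Axiomatisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic of arbitrary partial communication quantifies over the topics on which agents share information. Galimullin and Velázquez-Quesada axiomatised it using a rule with infinitely many premises. This paper shows that no finitary system can replace theirs: with at least two agents, validity is $\Pi^1_1$-complete. The result needs only one atom and no nested quantifiers, and it holds over both arbitrary and S5 models. The same construction shows that arbitrary public announcement logic, group announcement logic and coalition announcement logic are $\Pi^1_1$-complete, answering negatively the question of their finitary axiomatisability. Hardness at this level was known only after adding common knowledge. Finally, given infinitely many atoms, validity is recursively enumerable for formulas in which no quantifier occurs inside another dynamic modality.

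**Keywords:** arbitrary partial communication, arbitrary public announcement, group announcement, axiomatisability, dynamic epistemic logic

## 1 Introduction

Dynamic epistemic logic represents communication by operations on relational models. A *public announcement* [16] tells everybody that a formula is true. In *partial communication* [17], some agents pass on what they know about a given topic. Quantifying over these operations lets one ask whether some message achieves a goal. For announcements, this gives arbitrary public announcement logic (APAL) [4], group announcement logic (GAL) [1] and coalition announcement logic (CAL) [2]. For topics, it gives the logic of arbitrary partial communication (APC) of Galimullin and Velázquez-Quesada [12].

The complete axiom system for APC in [12] has a rule with one premise for each possible topic. Can such a rule be avoided? For announcements, the question has a long history. A finitary system for APAL was proposed in [4], but Kuijer [15] showed it to be unsound. The infinitary system remains sound and complete [5], and a recursive axiomatisation exists for a variant whose models remember their initial state [6].

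The known lower bounds do not settle the question. Satisfiability for APAL is $\Pi^0_1$-hard [10], and this holds for APAL, GAL and CAL with two agents [3]. That is compatible with a finitary axiomatisation. The closest earlier result is due to Galimullin and Kuijer [11], who proved $\Sigma^1_1$-hardness for the extensions of these three logics with *common knowledge*, using three agents and S5 models. They left the question for the original logics open.

This paper determines the exact complexity of all four logics, without common knowledge. It first recalls the definitions (Section 2). It then proves, by a single reduction, that validity is $\Pi^1_1$-complete with two agents and one atom (Section 3). After that, it identifies a fragment whose validities can be enumerated (Section 4). Section 5 relates the proof to earlier techniques, and Section 6 concludes.

## 2 Background

Let $\mathtt A$ be a finite non-empty set of agents, and let $\mathtt P$ be a non-empty set of atoms, finite or countably infinite.

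### 2.1 Basic language

**Definition 2.1 (Model).** A *model* $M=\langle W,R,V\rangle$ consists of a non-empty set $W$ of worlds, a relation $R_i\subseteq W\times W$ for each agent $i$, and a valuation $V:\mathtt P\to\wp(W)$. Put $R_G:=\bigcap_{i\in G}R_i$, with $R_\varnothing:=W\times W$. In an *S5 model*, every $R_i$ is an equivalence relation.

**Definition 2.2 (Basic formulas).** *Basic formulas* are built from atoms with $\neg$, $\wedge$ and $D_G$, for $\varnothing\ne G\subseteq\mathtt A$. Atoms and connectives are interpreted as usual, and $(M,x)\Vdash D_G\varphi$ iff $\varphi$ holds at every $R_G$-successor of $x$. Write $K_i$ for $D_{\{i\}}$ and $\widehat K_i$ for its dual.

The original versions of APAL, GAL and CAL have only the modalities $K_i$ in their basic language. For these three logics, everything below holds with either choice of basic language.

### 2.2 Updates and quantifiers

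**Definition 2.3 (Updates).** Let $\sim_\chi$ relate the worlds of $M$ that agree on $\chi$. The models $M_{S:\chi!}$ (for $S\subseteq\mathtt A$) and $M_{\chi!}$ are obtained by replacing each $R_i$ with, respectively,
$$R_i\cap(R_S\cup{\sim_\chi})\qquad\text{and}\qquad R_i\cap{\sim_\chi}.$$

**Definition 2.4 (The four logics).** A *$G$-announcement* is a formula $\bigwedge_{i\in G}K_i\chi_i$ with every $\chi_i$ basic. The dynamic modalities are interpreted as follows.

| Formula | It holds at $(M,x)$ iff |
|---|---|
| $[S{:}\chi!]\varphi$ | $(M_{S:\chi!},x)\Vdash\varphi$ |
| $[\chi!]\varphi$ | $(M,x)\Vdash\chi$ implies $(M_{\chi!},x)\Vdash\varphi$ |
| $[S{:}{*}!]\varphi$ | $(M,x)\Vdash[S{:}\chi!]\varphi$ for every basic $\chi$ |
| $[{*}!]\varphi$ | $(M,x)\Vdash[\chi!]\varphi$ for every basic $\chi$ |
| $[G]\varphi$ | $(M,x)\Vdash[\chi!]\varphi$ for every $G$-announcement $\chi$ |
| $[\langle G\rangle]\varphi$ | for every $G$-announcement $\chi$ true at $x$, some $(\mathtt A\setminus G)$-announcement $\chi'$ true at $x$ has $(M_{(\chi\wedge\chi')!},x)\Vdash\varphi$ |

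The first two modalities are *updates*, and the others are *quantifiers*. APC extends the basic language with $[S{:}\chi!]$ and $[S{:}{*}!]$. APAL, GAL and CAL extend it with $[\chi!]$ and, respectively, $[{*}!]$, $[G]$ and $[\langle G\rangle]$.

Note that $[\langle\mathtt A\rangle]\varphi$ and $[\mathtt A]\varphi$ are equivalent.

**Fact 2.5.** *In each logic, truth at a world depends only on the submodel generated by that world.*

*Proof.* Use induction on formulas, first for basic formulas and then for the rest. A set of worlds closed under successors remains so after an update. By the inductive hypothesis for the update's formula, restricting to that set commutes with the update. ∎

In particular, defining announcements by deleting worlds, as is customary, gives the same logics.

## 3 The complexity of validity

With one agent, $M_{S:\chi!}=M$ for all $S$ and $\chi$. Thus APC reduces to basic modal logic, which is decidable over all models and over S5 models. The following theorem covers the remaining cases.

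**Theorem 3.1.** *Let $|\mathtt A|\ge2$, and let $\mathcal C$ be a class of models containing all S5 models. APC validity over $\mathcal C$ is $\Pi^1_1$-hard. It is $\Pi^1_1$-complete if $\mathcal C$ is defined by a first-order sentence about the relations, as are the class of all models and the class of S5 models.*

*Hardness holds for formulas with one atom in which quantifiers are not nested and each quantifier lies in the scope of at most one update.*

**Theorem 3.2.** *The same holds for APAL. Over S5 models, it also holds for GAL and CAL.*

A system with decidable sets of axioms and of finitary rule instances has recursively enumerable theorems. This gives the following.

**Corollary 3.3.** *With at least two agents, no such system is sound and complete for APC, APAL, GAL or CAL over the classes above.*

The upper bounds are proved in the appendix. The lower bounds are proved together, for fixed agents $a\neq b$ and a fixed atom $p$, with this notation.

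| Case | $\blacksquare$ | $[\xi]$ | $M^\xi$ | Models |
|---|---|---|---|---|
| communication | $[\{a,b\}{:}{*}!]$ | $[\{a,b\}{:}\xi!]$ | $M_{\{a,b\}:\xi!}$ | all |
| announcement | $[{*}!]$ | $[\xi!]$ | $M_{\xi!}$ | all |
| group | $[\mathtt A]$ or $[\langle\mathtt A\rangle]$ | $[\xi!]$ | $M_{\xi!}$ | S5 |

**Fact 3.4.** *Passing from $M$ to $M^\xi$ only deletes edges. Edges between $\xi$-worlds survive. An edge between worlds that disagree on $\xi$ survives only in the communication case, and only if it belongs to $R_a\cap R_b$.*

### 3.1 A colouring problem

Let $\mathit{Dir}=\{\mathsf e,\mathsf w,\mathsf n,\mathsf s\}$ consist of the vectors $(1,0)$, $(-1,0)$, $(0,1)$ and $(0,-1)$. Write $\bar d$ for $-d$.

**Definition 3.5 (Row problem).** An *instance* consists of a finite set $C$ of colours and sets $T\subseteq C^3$ and $I,B\subseteq C$. A colouring $\tau:\mathbb Z^2\to C$ is *admissible* if $(\tau(z),\tau(z+\mathsf e),\tau(z+\mathsf n))\in T$ for all $z$. It is a *solution* if, moreover, $\tau(0,0)\in I$ and every row $\mathbb Z\times\{j\}$ has a position coloured from $B$. A solution is *tidy* if every row has exactly one such position.

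The *recurring tiling problem* asks whether a finite set of Wang tiles can tile $\mathbb N^2$ so that a designated tile $t_0$ occurs infinitely often in the bottom row. Harel [14] proved it $\Sigma^1_1$-complete (in the equivalent version with the first column).

**Lemma 3.6.** *From a recurring tiling instance one can compute a row instance that has a tidy solution if a recurring tiling exists, and no solution otherwise.*

*Proof.* A colour consists of a tile and a subset of the flags $Q,Z,L,F,H$. The set $T$ imposes the following at each $z$.

- If $Q(z)$, then $Q$ holds at $z+\mathsf e$ and $z+\mathsf n$, and their tiles match the tile at $z$.
- If $Z(z)$, then $Z(z+\mathsf e)$.
- If $L(z)$, then $L(z+\mathsf n)$. If $L(z+\mathsf e)$, then $L(z)$.
- If $F(z+\mathsf n)$, then $F(z+\mathsf e)$. If $F(z)$ and $Z(z)$, the tile at $z$ is $t_0$.
- If $H(z)$, then $F(z)$ and not $L(z)$.

Let $I$ consist of the colours with $Q$, $Z$ and $L$, and let $B$ consist of those with $H$.

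In a solution, $Q$ holds on $\mathbb N^2$, $Z$ on $\mathbb N\times\{0\}$, and $L$ on $\{(k,j):k\le0\le j\}$. So $\mathbb N^2$ is tiled correctly. For each $j\ge0$, the flag $H$ holds at some $(k,j)$. Then $k>0$ and $F(k+j,0)$, so $t_0$ occurs at $(k+j,0)$. Hence $t_0$ recurs.

Conversely, extend a recurring tiling arbitrarily to $\mathbb Z^2$. Put $Q,Z,L$ exactly on the sets just listed. Put $F$ at $(k,j)$ iff $k+j\ge0$ and the tile at $(k+j,0)$ is $t_0$. Every row has an $F$-position with $k>0$; put $H$ at one of them. ∎

### 3.2 The formula

Fix a row instance. The formula will describe a grid whose cells are all attached to a root. Each cell has four *ports*, which link it to its neighbours, and a *mirror*, which is used to compare cells.

**Labels.** Take as *markers* the symbols $\mathrm{hub},\mathrm{root},\mathrm{ev},\mathrm{od}$, the pairs in $\mathit{Dir}\times\{\mathrm{ev},\mathrm{od}\}$, and the colours. Number them $1,\dots,n$ and put $N:=2n+4$. For a marker $k$ and $1\le s\le N$, let $l^k_s$ be $p$ if $s$ is even or $s=2k+1$, and $\neg p$ otherwise. With the two agents alternating, define
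$$\sigma_k:=p\wedge\widehat K_b\bigl(l^k_1\wedge\widehat K_a(l^k_2\wedge\widehat K_b(l^k_3\wedge\dots\wedge\widehat K_a\,l^k_N))\bigr).$$

The *labels* are $\mathsf g$ (root), $\mathsf c$ (cell), $\mathsf m$ (mirror) and the directions $d\in\mathit{Dir}$ (ports). A world *has label* $\ell$ if it satisfies $\lambda_\ell$, where
$$\begin{aligned}
\lambda_{\mathsf g}&:=\sigma_{\rm hub}\wedge\widehat K_a\sigma_{\rm root},&
\lambda_{\mathsf c}&:=\sigma_{\rm hub}\wedge\widehat K_a(\sigma_{\rm ev}\vee\sigma_{\rm od}),\\
\lambda_{\mathsf m}&:=\neg p\wedge\widehat K_a(\sigma_{\rm ev}\vee\sigma_{\rm od}),&
\lambda_d&:=(\sigma_{d,\rm ev}\wedge\widehat K_a\sigma_{\rm ev})\vee(\sigma_{d,\rm od}\wedge\widehat K_a\sigma_{\rm od}).
\end{aligned}$$
These formulas use only literals, $\wedge$, $\vee$ and diamonds. Hence *deleting edges never gives a world a new label*.

Put $\mathit{free}:=\neg\bigvee_\ell\lambda_\ell$. Obtain $\lambda^\flat_\ell$ from $\lambda_\ell$ by recursively replacing each $\widehat K_i\psi$ with $\widehat K_i(\mathit{free}\wedge K_{i'}\mathit{free}\wedge\psi^\flat)$, where $\{i,i'\}=\{a,b\}$.

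Two labels are *remote* if they are distinct and are not opposite directions. Put $j(\mathsf g):=a$, and $j(\ell):=b$ for $\ell\in\mathit{Dir}\cup\{\mathsf m\}$.

**Routes.** A *step* is a pair $i\ell$ of an agent and a label. It leads from a world to its $R_i$-successors with label $\ell$. A *route* is a finite sequence of steps. Put $\Diamond_{i\ell}\varphi:=\widehat K_i(\lambda_\ell\wedge\varphi)$ and $\Box_{i\ell}\varphi:=K_i(\lambda_\ell\to\varphi)$, and define $\Diamond_\pi$ and $\Box_\pi$ for a route $\pi$ by composition. The *move* in direction $d$ is the route $\mu_d:=(ad,\,b\bar d,\,a\mathsf c)$.

For $t\in C$ and $X\subseteq C$, define
$$\begin{gathered}
\kappa_t:=\Diamond_{a\mathsf m}K_b\widehat K_a\sigma_t,\qquad \kappa_X:=\bigvee_{t\in X}\kappa_t,\qquad
\eta:=\blacksquare(\widehat K_a\neg p\to K_b\widehat K_a\neg p),\\
\rho:=\lambda_{\mathsf e}\vee\lambda_{\mathsf w}\vee\lambda_{\mathsf m},\qquad
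\rho':=\lambda_{\mathsf e}\vee\lambda_{\mathsf w}\vee(\lambda_{\mathsf m}\wedge\Box_{a\mathsf c}\neg\kappa_B).
\end{gathered}$$

**Basic constraints.**

- **(B1)** $\lambda_\ell\to\lambda^\flat_\ell$ for every label $\ell$, and $\neg(\lambda_\ell\wedge\lambda_h)$ for $\ell\ne h$.
- **(B2)** $\lambda_h\to K_{j(\ell)}\neg\lambda_\ell$, for $\ell\ne\mathsf c$ and $h$ remote from $\ell$.
- **(B3)** In the communication case only, $\lambda_\ell\to D_{\{a,b\}}\lambda_\ell$ for every label $\ell$.
- **(B4)** $\lambda_{\mathsf c}\to\Diamond_{a\ell}\top$ and $\lambda_\ell\to\Diamond_{a\mathsf c}\top$ for $\ell\in\mathit{Dir}\cup\{\mathsf m\}$; also $\lambda_{\mathsf m}\to\Diamond_{b\mathsf m}\top$, and $\lambda_d\to\Diamond_{b\bar d}\top$ for $d\in\mathit{Dir}$.
- **(B5)** $\lambda_{\mathsf c}\to\bigvee_{(t,u,v)\in T}(\kappa_t\wedge\Box_{\mu_{\mathsf e}}\kappa_u\wedge\Box_{\mu_{\mathsf n}}\kappa_v)$, and $\lambda_{\mathsf c}\to\neg(\kappa_t\wedge\kappa_u)$ for $t\ne u$.

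**Quantified constraints.**

- **(Q1)** $\blacksquare(\lambda_\ell\to\Box_{ih}\Diamond_{i\ell}\top)$, where $(\ell,i,h)$ is either $(\mathsf c,b,\mathsf g)$ or $(\ell,a,\mathsf c)$ with $\ell\in\mathit{Dir}\cup\{\mathsf m\}$.
- **(Q2)** $\blacksquare(\lambda_{\mathsf g}\to\Box_\pi\Diamond_{b\mathsf g}\top)$, for each route $\pi$ of length at most $4$ that avoids $\mathsf g$ and has last label $\mathsf c$.
- **(Q3)** $\blacksquare(\lambda_h\to(\Diamond_\pi\Diamond_{a\ell}\top\to\Box_{\pi'}\Diamond_{a\ell}\top))$, and the same with $\pi$ and $\pi'$ exchanged, in each of these situations:
  - **(i)** $h=\mathsf c$, $\ell=\mathsf m$, and $\pi,\pi'$ each consist of at most two moves and have the same total displacement.
  - **(ii)** $h=\mathsf c$, $\ell\in\mathit{Dir}$, $\pi$ is empty, and $\pi'=(a\mathsf m,b\mathsf m)$.
  - **(iii)** $h\in\{\mathsf m,\mathsf e,\mathsf w\}$, $\ell=\mathsf n$, and $\pi'=(ih',a\mathsf c)$ with $i\in\mathtt A$ and $h'\in\{\mathsf m,\mathsf e,\mathsf w\}$. If $i=b$ and $\{h,h'\}=\{\mathsf e,\mathsf w\}$, then $\pi$ is $a\mathsf c$ followed by $\mu_h$. Otherwise $\pi$ is just $a\mathsf c$.
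- **(Q4)** $\lambda_{\mathsf e}\to\bigl(\Box_{a\mathsf c}\kappa_B\vee([\rho]\eta\wedge\neg[\rho']\eta)\bigr)$.

Constraints (Q1) and (Q2) will propagate information to unbounded distance, and (Q3) will produce a grid. The key constraint is (Q4). Updating with $\rho$ isolates a row, while updating with $\rho'$ also detaches the mirrors of its $B$-cells. If *any* formula distinguishes the two results, a $B$-cell must lie at finite distance in that row.

Let $\Gamma$ be the conjunction of these finitely many constraints, and let $E\varphi:=\bigwedge_{i\in\mathtt A}K_i\varphi$. The formula of the reduction is
$$\Phi:=\lambda_{\mathsf g}\wedge\Diamond_{b\mathsf c}\kappa_I\wedge\bigwedge_{k=0}^{12}E^k\Gamma .$$

### 3.3 From solutions to models

Given an admissible colouring $\tau$, build an S5 model $M_\tau$ as follows. Its *base worlds* are $r$, $r'$ and the pairs $(z,u)$ with $z\in\mathbb Z^2$ and $u\in\mathit{Dir}\cup\{\mathsf c,\mathsf m,\mathrm{tag}\}$. All of them satisfy $p$, except the worlds $(z,\mathsf m)$. Their $a$-classes are $\{r,r'\}$ and, for each $z$, the set of all worlds $(z,u)$.

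Their $b$-classes, and the markers assigned to these classes, are listed below. Here $\mathrm{par}(z)\in\{\mathrm{ev},\mathrm{od}\}$ is the parity of the sum of the coordinates of $z$.

| $b$-class | Markers |
|---|---|
| $\{r\}\cup\{(z,\mathsf c):z\in\mathbb Z^2\}$ | hub |
| $\{r'\}$ | root |
| $\{(z,\mathrm{tag})\}$ | $\mathrm{par}(z)$ and $\tau(z)$ |
| $\{(z,d),(z+d,\bar d)\}$ | $(d,\mathrm{par}(z))$ and $(\bar d,\mathrm{par}(z+d))$ |
| $\{(z,\mathsf m)\}$ | none |

For each such class and each of its markers $k$, add a *tail* of new worlds $t_1,\dots,t_N$, where $t_s$ satisfies $l^k_s$. The world $t_1$ joins the given $b$-class. The pairs $\{t_1,t_2\},\{t_3,t_4\},\dots$ are $a$-classes. The pairs $\{t_2,t_3\},\{t_4,t_5\},\dots$ and the singleton $\{t_N\}$ are $b$-classes.

All other agents have the identity relation, and all other atoms are false everywhere.

**Lemma 3.7.** *In $M_\tau$, the formula $\sigma_k$ holds exactly at the base worlds whose $b$-class has marker $k$.*

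The proof is in the appendix. It follows that $r$ has just the label $\mathsf g$, that $(z,u)$ has just the label $u$ for $u\neq\mathrm{tag}$, and that all other worlds satisfy $\mathit{free}$. Moreover, $(z,\mathsf c)$ satisfies $\kappa_t$ iff $\tau(z)=t$.

**Proposition 3.8.** *If $\tau$ is admissible, all constraints other than (Q4) hold everywhere in $M_\tau$. If $\tau$ is a tidy solution, so does (Q4), and $(M_\tau,r)\Vdash\Phi$.*

*Proof.* The diamonds in a label formula can be witnessed by tags, $r'$ and tail worlds. Each witness is entered through one agent's relation, and its class for the other agent contains only free worlds. This gives (B1). The relation $R_a\cap R_b$ is the identity, which gives (B3). The other basic constraints follow directly from the construction.

Since $R_a\cap R_b$ is the identity, in all three cases $M_\tau^\xi$ is the S5 model with relations $R_i\cap{\sim_\xi}$. Thus (Q1) holds by symmetry. Also, a route followed in $M_\tau^\xi$ can be followed through the same worlds in $M_\tau$, and all these worlds agree on $\xi$.

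For (Q2), a world with label $\mathsf g$ in $M^\xi_\tau$ must be $r$. Any endpoint of $\pi$ from $r$ is a world $(z,\mathsf c)$ agreeing with $r$ on $\xi$, so it is still $b$-related to $r$.

For (Q3), in each of (i)–(iii) the endpoints of $\pi$ and $\pi'$ from a world with label $h$ lie in one $a$-class of $M_\tau$. Endpoints reached in $M^\xi_\tau$ also agree on $\xi$, so they have the same $a$-successors there.

For (Q4), take $x=(z,\mathsf e)$ with $\tau(z)\notin B$. The submodel of $M^\rho_\tau$ generated by $x$ consists of the $\mathsf e$-ports, $\mathsf w$-ports and mirrors in the row of $z$. Its $\neg p$-worlds are the mirrors. Horizontal translations are automorphisms of this submodel, so its mirrors agree on every basic formula. If $x$ keeps the edge to its mirror after a further update, then so does every remaining $b$-successor of $x$. Hence $[\rho]\eta$ holds at $x$.

The submodel of $M^{\rho'}_\tau$ generated by $x$ is the same, except that it lacks the mirror at the row's unique $B$-position $z^*$. Put $\delta_0:=K_ap$ and $\delta_{k+1}:=\widehat K_a\widehat K_b\delta_k$. In this submodel, $\delta_k$ holds exactly at the worlds whose position is within distance $k$ of $z^*$. Let $k>0$ be the distance from $z$ to $z^*$, and consider
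$$\xi:=K_b\bigl(p\vee(\delta_k\wedge\neg\delta_{k-1})\bigr).$$
This update is available in all three cases; in the group case, the other agents announce $K_i\top$. The formula $\xi$ holds at all ports, and at exactly those mirrors whose position has distance $k$ from $z^*$. The position $z+\mathsf e$ has distance $k\pm1$. So after the update $x$ sees a mirror, but its $b$-successor $(z+\mathsf e,\mathsf w)$ does not. Hence $[\rho']\eta$ fails at $x$. ∎

### 3.4 From models to solutions

Suppose now that $(M,o)\Vdash\Phi$, where $M$ is S5 in the group case and arbitrary otherwise. Then $\Gamma$ holds at all worlds within $12$ edges of $o$.

**Extracting information from the quantifier.** Each constraint in (Q1)–(Q3) has the form $\blacksquare(\lambda_h\to\theta)$ for some label $h$, where $\theta$ is built from $\top$ by Boolean connectives and step modalities, with at most seven nested steps. Its *target* is the label of its innermost steps: $\ell$ in (Q1) and (Q3), and $\mathsf g$ in (Q2). Every other label occurring as $h$ or in a step is remote from the target. Furthermore, no step goes from the target label to the target label.

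For a target $\ell$ and a basic $\chi$, let $\theta^\chi$ result from replacing each innermost $\Diamond_{i\ell}\top$ with $\Diamond_{i\ell}\chi$. In the communication and announcement cases, call every basic $\chi$ *usable*. In the group case, call $\chi$ usable if $\ell\ne\mathsf c$ and $\chi$ has the form $K_{j(\ell)}\chi'$.

**Lemma 3.9.** *Let $\blacksquare(\lambda_h\to\theta)$ be one of these constraints, with target $\ell$, and let $\chi$ be usable. Let $x$ have label $h$ and lie within five edges of $o$. If $h=\ell$, assume also that $x$ satisfies $\chi$. Then $(M,x)\Vdash\theta^\chi$.*

*Proof.* Put $\xi:=K_{j(\ell)}(\lambda_\ell\to\chi)$ in the group case, and $\xi:=\lambda_\ell\to\chi$ otherwise. We make three observations about the worlds within $12$ edges of $o$.

(1) *A world with label $\ell$ satisfies $\xi$ iff it satisfies $\chi$. A world with a label remote from $\ell$ satisfies $\xi$.* Outside the group case, this follows from (B1). In the group case, the first claim holds because $\chi$ is constant on $j(\ell)$-classes, and the second follows from (B2).

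(2) *A labelled $\xi$-world keeps its label in $M^\xi$.* By (B1), it satisfies the $\flat$-version of its label formula. It suffices to show that, starting from a $\xi$-world, any witness $y$ for a formula $\widehat K_i(\mathit{free}\wedge K_{i'}\mathit{free}\wedge\cdots)$ is again a $\xi$-world, since then all witnessing edges survive. Outside the group case, this holds because $y$ is free. In the group case, either $i=j(\ell)$ and $\xi$ is constant on the $i$-class, or $i'=j(\ell)$ and $K_{i'}\mathit{free}$ implies $\xi$.

(3) *Take a step from a labelled $\xi$-world, other than a step from label $\ell$ to label $\ell$. Its endpoints in $M^\xi$ are exactly its endpoints in $M$ that satisfy $\xi$.* The latter endpoints survive by (2) and Fact 3.4. Conversely, an endpoint $y$ in $M^\xi$ is an endpoint in $M$. If $y$ falsified $\xi$, then by Fact 3.4 we would be in the communication case, with the edge in $R_a\cap R_b$. Then $y$ would have label $\ell$ and, by (B1) and (B3), so would the starting world. This was excluded.

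By (1) and (2), $x$ satisfies $\xi$ and keeps its label, so the constraint gives $(M^\xi,x)\Vdash\theta$. Induction on $\theta$, using (1) and (3), turns this into $(M,x)\Vdash\theta^\chi$. ∎

Call $o$ and its $a\mathsf g$-successors *roots*. The lemma has two consequences for all basic $\chi$ and $\psi$.

- **(R)** For $(\ell,i,h)$ as in (Q1), every world with label $\ell$ within five edges of $o$ satisfies $\chi\to\Box_{ih}\Diamond_{i\ell}\chi$.
- **(A)** If $\psi$ holds at all roots, then every root satisfies $\Box_\pi\Diamond_{b\mathsf g}\psi$, for $\pi$ as in (Q2).

Outside the group case, both are instances of the lemma. In the group case, (R) follows from symmetry. For (A), apply the lemma to $K_a(\lambda_{\mathsf g}\to\psi)$, which holds at every root, and then use reflexivity.

**Reaching unbounded distances.** A world is *near* if it is reached from a root by the route $(b\mathsf c)$ or by a route $(b\mathsf c,a\ell)$ with $\ell\in\mathit{Dir}\cup\{\mathsf m\}$. A world is *covered* if each basic formula true at it is true at some near world.

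Thus, a basic formula true at all near worlds is true at all covered worlds. In particular, (B1)–(B5) hold at covered worlds.

**Lemma 3.10.** *If $x$ is covered, $R_ixy$, and $y$ has a label $\ell\ne\mathsf g$, then $y$ is covered.*

*Proof.* Let $\chi$ be basic and true at $y$. Then $x$ satisfies $\Diamond_{i\ell}\chi$, and hence so does a near world. So there is a world $u$ satisfying $\lambda_\ell\wedge\chi$ that is reached from a root by a route of length at most three avoiding $\mathsf g$.

If $\ell=\mathsf c$, put $v:=u$ and $\chi':=\chi$. Otherwise, let $v$ be an $a\mathsf c$-successor of $u$, given by (B4), and put $\chi':=\Diamond_{a\ell}\chi$. In both cases $v$ satisfies $\chi'$, in the second by (R) at $u$. By (R) at $v$, it also satisfies $\Box_{b\mathsf g}\Diamond_{b\mathsf c}\chi'$.

Suppose no near world satisfies $\chi$. Then all roots satisfy $\neg\Diamond_{b\mathsf c}\chi'$. The world $v$ is reached from a root by a route as in (Q2), so by (A) it satisfies $\Diamond_{b\mathsf g}\neg\Diamond_{b\mathsf c}\chi'$. This is a contradiction. ∎

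Next, apply Lemma 3.9 to (Q3) at near worlds, with the usable formulas $K_b\chi$. The resulting implications $\lambda_h\to\theta^{K_b\chi}$ are basic, so they hold at all covered worlds. This gives the following.

- **(C)** Let $h,\pi,\pi',\ell$ be as in (Q3). From a covered world with label $h$, any endpoint of $\pi$ and any endpoint of $\pi'$ agree on all basic formulas $\Diamond_{a\ell}K_b\chi$.

**The grid.** From now on, a *cell* is a covered world with label $\mathsf c$. Its *$d$-neighbours* are the endpoints of $\mu_d$ from it. By Lemma 3.10 and (B4), they exist and are cells.

A *reading* is a basic formula of the form $\Diamond_{a\mathsf m}K_b\chi$. Write $x\approx y$ if the cells $x$ and $y$ agree on all readings. Each $\kappa_t$ is a reading, so by (B5) each $\approx$-class has a unique colour.

**Lemma 3.11.** *Taking neighbours induces an action of $\mathbb Z^2$ on the $\approx$-classes. Moreover, cells that agree on all basic formulas $\Diamond_{a\mathsf n}K_b\chi$ are $\approx$-equivalent.*

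*Proof.* By (C) for (i), all $d$-neighbours of a cell $x$ are equivalent. Let $x'$ be one of them, let $\varphi$ be a reading, and put $\varphi_d:=\Diamond_{ad}\Box_{b\bar d}\Box_{a\mathsf c}\varphi$. Then
$$x'\Vdash\varphi\quad\text{iff}\quad x\Vdash\varphi_d\quad\text{iff}\quad x\Vdash\Diamond_{a\mathsf m}\Box_{b\mathsf m}\varphi_d .$$
The first equivalence holds because all $d$-neighbours agree on $\varphi$ and, by (B4), every partial traversal of $\mu_d$ can be completed. For the second, note that $\varphi_d$ has the form $\Diamond_{ad}K_b\chi$. By (C) for (ii), it has the same value at $x$ and at every endpoint of $(a\mathsf m,b\mathsf m)$. Partial traversals of this route can also be completed by (B4).

The last formula in the display is a reading. Hence equivalent cells have equivalent $d$-neighbours, and each direction defines a map on classes. By (C) for (i), these maps commute and opposite directions give inverse maps. This yields the action.

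Finally, if two cells agree on all $\Diamond_{a\mathsf n}K_b\chi$, the first equivalence shows that their $\mathsf n$-neighbours are equivalent. Since the map for $\mathsf n$ is invertible, the cells themselves are equivalent. ∎

For a cell $x$, let $\tau_x(z)$ be the colour of the class obtained by letting $z$ act on the class of $x$. By (B5), $\tau_x$ is admissible. Every translate of $\tau_x$ is $\tau_y$ for some cell $y$.

Call a cell $x$ *barren* if row $0$ of $\tau_x$ has no colour from $B$. This property is preserved by $\approx$ and by passing to $\mathsf e$- or $\mathsf w$-neighbours.

**Lemma 3.12.** *No $a\mathsf c$-successor of a near world with label $\mathsf e$ is barren.*

*Proof.* Suppose that $y$ is near, has label $\mathsf e$, and has a barren $a\mathsf c$-successor. Then $\Box_{a\mathsf c}\kappa_B$ fails at $y$. So (Q4) gives
$$(M,y)\Vdash[\rho]\eta\wedge\neg[\rho']\eta.\tag{$*$}$$
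Let $Y$ consist of the worlds reachable from $y$ by paths of $\rho$-worlds, using any agents' relations. By Lemma 3.10, all of them are covered.

Suppose $u\in Y$ has a barren $a\mathsf c$-successor, and let $v\in Y$ be an $R_i$-successor of $u$. Apply (C) for (iii) at $u$, with $h$ and $h'$ the labels of $u$ and $v$. The route $\pi$ has a barren endpoint, and every $a\mathsf c$-successor of $v$ is an endpoint of $\pi'$. By Lemma 3.11, all $a\mathsf c$-successors of $v$ are barren. There is at least one, by (B4).

By induction along paths, every world in $Y\setminus\{y\}$ satisfies $\Box_{a\mathsf c}\neg\kappa_B$, and therefore $\rho'$. So does $y$, since it has label $\mathsf e$.

Consequently, edges within $Y$ survive both updates. An edge leaving $Y$ ends at a world that falsifies $\rho$, and hence $\rho'$. By Fact 3.4 and (B3), it survives neither update. So $y$ generates the same submodel in $M^\rho$ and in $M^{\rho'}$. Since $y$ satisfies $\rho$ and $\rho'$, Fact 2.5 contradicts $(*)$. ∎

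This lemma concerns only cells attached to near worlds. A limit argument now handles all rows at once.

**Proposition 3.13.** *The row instance has a solution.*

*Proof.* We first prove the following claim. *For every cell $x$, finite $F\subseteq\mathbb Z^2$ and $j\in\mathbb Z$, there is a cell $x'$ such that $\tau_{x'}$ agrees with $\tau_x$ on $F$ and has a colour from $B$ in row $j$.*

By translating, we may assume $j=0$. For each $z\in F$, choose a sequence $\pi_z$ of moves with displacement $z$, and put
$$\varphi:=\bigwedge_{z\in F}\Diamond_{\pi_z}\kappa_{\tau_x(z)}.$$
A cell satisfies $\varphi$ iff its colouring agrees with $\tau_x$ on $F$. Follow $\mu_{\mathsf e}$ and then $\mu_{\mathsf w}$ from $x$. The last step goes from a covered world with label $\mathsf e$ to a cell equivalent to $x$. Thus the basic formula $\lambda_{\mathsf e}\wedge\Diamond_{a\mathsf c}\varphi$ holds at a covered world, and hence at a near world. Let $x'$ be an $a\mathsf c$-successor of that near world satisfying $\varphi$. By Lemma 3.12 it is not barren, which proves the claim.

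Enumerate $\mathbb Z$ as $j_0,j_1,\dots$. Since $o$ satisfies $\Diamond_{b\mathsf c}\kappa_I$, there is a cell $x_0$ with $\tau_{x_0}(0,0)\in I$. Put $F_0:=\{(0,0)\}$. Given $x_k$ and $F_k$, apply the claim with $j_k$ to obtain $x_{k+1}$. Let $F_{k+1}$ be a finite set containing $F_k$, the square $\{-k,\dots,k\}^2$, and a $B$-position of $\tau_{x_{k+1}}$ in row $j_k$.

The restrictions of $\tau_{x_k}$ to $F_k$ form a chain, whose union is a colouring $\tau$ of $\mathbb Z^2$. On each finite set it agrees with an admissible colouring, so it is admissible. By construction, $\tau(0,0)\in I$ and every row has a colour from $B$. ∎

*Proof of the lower bounds in Theorems 3.1 and 3.2.* Given a recurring tiling instance, compute the row instance of Lemma 3.6 and its formula $\Phi$. If a recurring tiling exists, $\Phi$ has an S5 model by Proposition 3.8. If $\Phi$ has a model (an S5 model, in the group case), a recurring tiling exists by Proposition 3.13 and Lemma 3.6. So $\neg\Phi$ is valid over the class in question iff there is no recurring tiling. The stated syntactic restrictions hold by inspection of $\Phi$. ∎

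## 4 Quantifiers outside vs. inside updates

Only (Q4) places a quantifier inside an update. With infinitely many atoms, some such nesting is necessary. Call a formula *flat* if no quantifier occurs in the scope of another dynamic modality or in the formula defining an update.

**Theorem 4.1.** *Let $|\mathtt A|\ge2$ and let $\mathtt P$ be infinite. Validity of flat formulas is $\Sigma^0_1$-complete for APC and APAL over all models, and for all four logics over S5 models.*

*Proof.* Let $\varphi$ be flat. Consider two-sorted structures consisting of a model for the atoms of $\varphi$ and a family $\mathcal F$ of sets of worlds. Require $\mathcal F$ to contain the truth sets of those atoms and to be closed under the Boolean and modal operations of the basic language. These requirements, and the S5 conditions if needed, form a first-order sentence.

Translate $\varphi$ into first-order logic by writing out its semantics, with quantification over $\mathcal F$ in place of quantification over basic formulas. If $\varphi$ is satisfiable, its translation is satisfiable together with the requirements: take $\mathcal F$ to be the family of sets defined by basic formulas.

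Conversely, take a countable model of the requirements and the translation. Interpret the atoms outside $\varphi$ so that their truth sets enumerate $\mathcal F$. The sets defined by basic formulas are now exactly the members of $\mathcal F$. Since $\varphi$ is flat, all its quantifiers are evaluated in this initial model, so $\varphi$ is satisfied. By completeness of first-order logic, the flat validities are recursively enumerable.

For hardness, omit (Q4) from $\Phi$ and take $I=C$. The result is flat. Lemmas 3.9–3.11 do not use (Q4), so together with Proposition 3.8 they show that it is satisfiable iff an admissible colouring exists. This includes the problem of tiling $\mathbb Z^2$ with a given finite set of Wang tiles, which is $\Pi^0_1$-complete [7]. ∎

## 5 Discussion

**Earlier techniques.** Cells with four ports, and quantified formulas that make routes commute, come from the tiling reductions in [10, 3, 11]. In particular, (Q3)(i) and (Q3)(iii) adapt the commutation and "no change" formulas of [11], which also reduces from recurring tilings. The root is a variant of the spy point of hybrid logic [8]. Coding atoms by attached paths is a familiar device (cf. [13]), and the tails resemble the oriented-path gadgets of [9]. Proposition 3.13 is a Baire category argument, and Theorem 4.1 uses the fresh-atom idea behind the finitary rule proposed in [4].

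What is new is the elimination of common knowledge. Lemma 3.10 propagates the consequences of the quantified constraints to unbounded distance. Constraint (Q4) enforces reachability by comparing two updates.

**Earlier upper bounds.** Satisfiability for APAL is described as co-RE-complete in [10, 3], and [3] says the same of GAL. The upper bound in those statements relied on the finitary systems later found to be unsound (see [11]). Theorem 3.2 shows that this upper bound is false. The undecidability results of those papers are unaffected.

## 6 Summary and further work

Arbitrary partial communication is decidable with one agent and $\Pi^1_1$-complete with two or more, for every non-empty countable set of atoms. Hence the infinitary system of [12] has no finitary replacement. The same complexity holds for APAL, GAL and CAL. With infinitely many atoms, the flat fragments are recursively enumerable, and allowing one update above a quantifier already gives the full complexity.

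The reduction lets two agents speak together. It leaves open the complexity of the fragments in which each quantifier refers to a single speaker. It would also be worth testing whether the comparison of two updates applies to logics that quantify over arrow updates or positive announcements.

## A Appendix

### Proof of Lemma 3.7

A base world whose $b$-class has marker $k$ satisfies $p$, and the corresponding tail witnesses $\sigma_k$.

For the converse, give base worlds *height* $0$. Give the world $t_s$ of a tail for marker $k'$ a height equal to the number of changes in the sequence $p,l^{k'}_1,\dots,l^{k'}_s$. The largest height is $N-2$, and only the last worlds of tails attain it.

Let $x_0,x_1,\dots,x_N$ be a walk witnessing $\sigma_k$ at $x_0$. The world $x_1$ falsifies $p$ and is $b$-related to a $p$-world, so it is a tail world and has positive height.

Negative literals occur only at odd indices. So the walk changes from $p$ to $\neg p$ only by $b$-edges, and from $\neg p$ to $p$ only by $a$-edges. By construction, each such change into or within a tail raises the height by one. An edge from a tail world that preserves the value of $p$ preserves the height. Thus the walk never returns to a base world, and its $N-2$ changes raise the height by $N-2$.

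It follows that $x_0$ is a base world and $x_N$ is the last world of a tail. Reaching that world from a base world takes at least $N$ edges, so $x_s=t_s$ for every $s\ge1$. Hence this tail is attached to the $b$-class of $x_0$, and its literals show that its marker is $k$. ∎

### Proof of the upper bounds in Theorems 3.1 and 3.2

For each finite sequence $s$ of updates, introduce binary predicates $R^s_i$ for the agents and a unary predicate $T^s_\varphi$ for each formula $\varphi$. They are intended to denote the relations and truth sets after $s$. A *table* is an interpretation of these predicates that obeys the clauses of Definitions 2.2–2.4, with $T^s_q$ independent of $s$ for each atom $q$.

Every model gives a table. Conversely, every table has its intended meaning over the model described by its empty sequence. To see this, prove by induction on $\varphi$ that $T^s_\varphi$ is correct whenever the relations $R^s_i$ are correct. Do this first for basic formulas and then for all formulas. In the quantifier case, the updates involved use basic formulas, so their resulting relations are correct and the inductive hypothesis applies to the formula under the quantifier.

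The signature is countable. Hence a table has a countable elementary substructure containing any chosen world. This substructure is again a table. Indeed, the clauses for connectives, knowledge and updates are first-order. Each quantifier clause concerns only the values of unary predicates at a single world, so it passes to every substructure. The sentence defining the class of models is also preserved.

Therefore $\varphi$ is satisfiable in the class iff there is a table on a subset of $\mathbb N$ whose initial model belongs to the class and has a world marked as satisfying $\varphi$. Such a table can be coded by one subset of $\mathbb N$. All conditions on the code are arithmetical, since quantification over formulas is quantification over their numerical codes. Thus satisfiability is in $\Sigma^1_1$, and validity is in $\Pi^1_1$. ∎
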